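\documentclass[reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\DeclareMathOperator{\RF}{RF}
\DeclareMathOperator{\BF}{BF}

\title{Counting Criteria for Nonresonance of Hyperplane Arrangement Complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xie proved that a rank-one local system on an arrangement complement is nonresonant unless its resonant flats carry a fractional partition of the arrangement. We strengthen this in two ways. First, we bound the lowest degree of nonzero cohomology by counting the linear relations carried by resonant flats. When these relations are not in surplus, the result is a necessary and sufficient combinatorial criterion. Second, we prove a nonlinear criterion for local systems of any rank over any field, and show that its exponents cannot all be raised. We also extend Xie's theorems on line arrangements to every dimension.
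\end{abstract}

\maketitle

\section{Introduction}

The cohomology ring of the complement of a complex hyperplane arrangement can be read off from the intersection lattice \cite{OS}. Much less is known once the coefficients are twisted by a local system. For a general local system the cohomology lies in the middle degree, and one would like to recognize the exceptions from combinatorial data.

Let $\A$ be a nonempty arrangement in $\PP^n$ with complement $M$, and let $\LL$ be a local system on $M$. The pair $(\A,\LL)$ is \textbf{nonresonant} if $H^p(M,\LL)=0$ for $p\neq n$, and \textbf{resonant} otherwise. Since $M$ is affine, only the degrees $p<n$ are in question. For $S\subseteq\A$, write $Z(S)$ for the intersection of the members of $S$, and $r(S)$ for the rank of their equations. If $\LL$ has rank one, let $m(H)$ be its monodromy around $H$ and put $m(S)=\prod_{H\in S}m(H)$. The \textbf{resonant flats} are then the irreducible flats $\F$ with $r(\F)\le n$ and $m(\F)=1$. They form a set $\RF(\A,\LL)$. The definition in higher rank is given in \S\ref{sec:prelim}.

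Sufficient conditions for nonresonance were found by Esnault, Schechtman and Viehweg \cite{ESV}, by Schechtman, Terao and Varchenko \cite{STV}, and by Cohen, Dimca and Orlik \cite{CDO}. In rank one they were improved by Xie. To state his result, call $\lambda\colon\RF(\A,\LL)\to\RR_{\ge0}$ a \textbf{fractional partition} if $\sum_{\F\ni H}\lambda(\F)=1$ for every $H\in\A$. Call a resonant flat \textbf{balanced} if some fractional partition is positive on it, and let $\BF(\A,\LL)$ be the set of balanced flats.

\begin{thm}[{\cite[Theorem 1.4]{Xie}}]\label{thm:Xie}
Let $\LL$ be a complex rank-one local system. If $\BF(\A,\LL)=\emptyset$, then $(\A,\LL)$ is nonresonant.
\end{thm}

For the local systems attached to the Milnor fiber of a line arrangement, Xie, Yu and Zheng have since obtained a quadratic criterion. Given $a\colon\A\to\RR$, we write $a(S)=\sum_{H\in S}a(H)$.

\begin{thm}[{\cite[Theorem 1.5]{XYZ}}]\label{thm:XYZ}
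Let $n=2$, and let $m$ be constant and different from $1$. If some $a\colon\A\to\RR$ satisfies $a(\A)=1$ and $\sum_{\F\in\RF(\A,\LL)}a(\F)^2<1$, then $(\A,\LL)$ is nonresonant.
\end{thm}

Our first theorem allows balanced flats and gives information in every degree. The equations of the members of $S\subseteq\A$ satisfy $\nu(S)=|S|-r(S)$ independent linear relations. Define the \textbf{expected rank} of $S$ by
\[
\rho(S)=|S|-\sum_{\F\in\BF(\A,\LL),\ \F\subseteq S}\nu(\F).
\]
It depends only on the intersection lattice and on $m$.

\begin{thm}\label{main:count}
Let $\A$ be essential and let $\LL$ be a complex rank-one local system. If $H^p(M,\LL)\ne0$ for some $p<n$, then there is a partition $\A=\A_1\sqcup\dots\sqcup\A_k$ into irreducible subsets such that
\[
m(\A_1)=\dots=m(\A_k)=1\qquad\text{and}\qquad\sum_{j=1}^k\bigl(\rho(\A_j)-1\bigr)\le p .
\]
\end{thm}

With $r$ in place of $\rho$, such a partition always produces cohomology. This leads to an exact criterion, in which an actual partition replaces the fractional one.

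\begin{thm}\label{main:exact}
Let $\A$ be essential and let $\LL$ be a complex rank-one local system. Suppose that
\begin{equation}\label{eq:sparse}
\sum_{\F\in\BF(\A,\LL),\ \F\subseteq S}\nu(\F)\le\nu(S)\quad\text{for every irreducible $S\subseteq\A$ with $m(S)=1$.}
\end{equation}
Then $(\A,\LL)$ is resonant if and only if $\A$ is a disjoint union of resonant flats $\F_1,\dots,\F_k$ with $\sum_j(r(\F_j)-1)<n$. In that case the least $p$ with $H^p(M,\LL)\neq0$ is the minimum of this sum.
\end{thm}

In the situation of Theorem \ref{thm:Xie}, the sums in \eqref{eq:sparse} are empty. More generally, \eqref{eq:sparse} holds whenever the spaces of relations of the balanced flats are linearly independent. For example, let $\A$ consist of $k>n/2$ pencils of three hyperplanes in general position, with $m$ general subject to having product $1$ on each pencil. Theorem \ref{thm:Xie} applies for no $k$, whereas Theorem \ref{main:exact} shows that the pair is nonresonant exactly when $k\ge n$. Theorem \ref{main:exact} becomes false if $\nu(S)$ is replaced by $\nu(S)+1$; see Remark \ref{rmk:braid}.

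Our next criterion allows many more resonant flats, and arbitrary coefficients. Put
\[
w=\lfloor n/2\rfloor+1,\qquad s(\F)=\max\{1,\ w-\dim Z(\F)\},\qquad t_+=\max\{t,0\}.
\]

\begin{thm}\label{main:power}
Let $\LL$ be a local system of finite rank over any field. If some $a\colon\A\to\RR$ satisfies $a(\A)=1$ and
\begin{equation}\label{eq:power}
\sum_{\F\in\RF(\A,\LL)}\binom{w}{s(\F)}\,a(\F)_+^{\,s(\F)}<1,
\end{equation}
then $(\A,\LL)$ is nonresonant.
\end{thm}

By Farkas' lemma, the hypothesis of Theorem \ref{thm:Xie} says that the left side of \eqref{eq:power} can be made zero. Theorem \ref{thm:XYZ} follows by taking $n=2$. As another consequence, if a pair is resonant and its resonant flats are all points of multiplicity at most $\mu$, then there are at least $(|\A|/\mu)^{\lfloor n/2\rfloor+1}$ of them. Theorem \ref{thm:Xie} gives only $|\A|/\mu$. Proposition \ref{prop:sharp} shows that our order of growth is attained when $n=2$ or $n$ is odd. It also shows, for every $n\ge2$, that the exponents $s(\F)$ cannot be replaced by $s(\F)+\varepsilon$.

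Finally, we extend Xie's two theorems on line arrangements \cite[Theorems 1.5 and 1.6]{Xie} to every dimension.

\begin{thm}\label{main:partition}
Let $\A$ be essential and let $\LL$ be a complex rank-one local system. Let $\A=\A_1\sqcup\dots\sqcup\A_k$ be a partition such that each balanced flat lies in a single part.
\begin{enumerate}
\item If $m(\A_j)\ne1$ for some $j$, then $(\A,\LL)$ is nonresonant.
\item If $k'$ of the parts contain a hyperplane with $m(H)\ne1$, then $H^p(M,\LL)=0$ for $p<\min\{k',n\}$.
\end{enumerate}
\end{thm}

Xie asks whether nonresonance in rank one is always determined by the intersection lattice and $m$ \cite[Question 1.1]{Xie}. Theorem \ref{main:exact} answers this for the pairs satisfying \eqref{eq:sparse}. We do not settle it in general.

Several ideas in the proofs come from earlier work. Local vanishing along the boundary is combined with Artin's theorem in \cite{CDO,BDY}. The use of Farkas' lemma and of liftings to higher dimension is taken from \cite{Xie}. The last step in the proof of Theorem \ref{main:count} follows the Lefschetz theory of complete intersections in tori \cite{DK}, and the last step for Theorem \ref{main:power} is a variant of the Lefschetz theorem with large fibers \cite{GM}. For the Orlik--Solomon algebra, the quadratic form of Theorem \ref{thm:XYZ} appears in \cite{LY}, and upper and lower bounds for higher resonance appear in \cite{Den}.

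Background is collected in \S\ref{sec:prelim}. The theorems are proved in \S\ref{sec:proofs}, which ends with the examples showing sharpness.

\section{Preliminaries: Arrangements and Constructible Sheaves}\label{sec:prelim}

\subsection{Combinatorics}

Fix an equation $l_H$ for each $H\in\A$. A subset of $\A$ is a \textbf{flat} if adding any other member raises its rank. A nonempty subset $S$ is \textbf{irreducible} if it has no partition into nonempty sets $S_1,S_2$ with $r(S)=r(S_1)+r(S_2)$. We use the following standard facts about connected matroids.
\begin{itemize}
\item The union of two irreducible sets with a common member is irreducible. So is the set obtained from an irreducible set by adding a hyperplane that does not raise the rank.
\item Every subset is the disjoint union of its maximal irreducible subsets, called its \textbf{components}, and their ranks add up. The components of a flat are flats.
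\item If $S$ is irreducible, then the complement of the essential arrangement that $S$ defines in $\PP^{r(S)-1}$ has nonzero Euler characteristic \cite{Cra,STV}.
\end{itemize}

Let $K(S)$ be the space of linear relations among the $l_H$ with $H\in S$, viewed as linear forms on $\CC^S$. It has dimension $\nu(S)$, and it is the direct sum of the spaces $K(S')$ over the components $S'$ of $S$.

For a nonempty flat $\G$ of rank at most $n$, let $i_\G$ be the inclusion in $\PP^n$ of the stratum of points that lie on the members of $\G$ and on no other member of $\A$. We call $\G$ \textbf{totally resonant} if all its components are resonant.

\begin{lem}\label{lem:stalk}
Let $\LL$ have rank one and let $j\colon M\to\PP^n$ be the inclusion. If $\G$ is not totally resonant, then $i_\G^*Rj_*\LL=0$.
\end{lem}

\begin{proof}
Near a point of the stratum, $M$ is homotopy equivalent to the product of the complements of the central arrangements defined by the components $\F$ of $\G$. Each of these has a factor $\CC^\times$ with monodromy $m(\F)$. Apply the K\"unneth formula.
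\end{proof}

\subsection{Wonderful Compactifications}

Let $Y\to\PP^n$ be obtained by blowing up, in order of increasing dimension, the strict transforms of the $Z(\F)$ for the irreducible flats $\F$ of rank at most $n$. Then $Y\setminus M$ is a normal crossing divisor with one component $E(\F)$ for each such flat \cite{DP,STV}. The order of a polynomial along $E(\F)$ is its multiplicity along $Z(\F)$.

For a local system of finite rank over any field, call $\F$ \textbf{resonant} if the monodromy around $E(\F)$ has eigenvalue $1$. In rank one this monodromy is $m(\F)$.

\begin{lem}\label{lem:support}
Let $g\colon M\to\CC^k$ be a morphism whose coordinates have no pole along $E(\F)$ for any resonant $\F$. For large $t$, the restriction $H^*(M,\LL)\to H^*(\{\|g\|>t\},\LL)$ is zero.
\end{lem}

\begin{proof}
Let $D$ be the union of the nonresonant $E(\F)$, and let $j\colon M\to Y$ be the inclusion. Near a point of $D$, the space $M$ is homotopy equivalent to a torus, and some element $\sigma$ of its fundamental group acts on $\LL$ with $\sigma-1$ invertible. Since $\sigma$ is central, it acts trivially on cohomology, so this cohomology vanishes. Thus $(Rj_*\LL)|_D=0$.

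As $H^*(M,\LL)$ is finite-dimensional, it restricts to zero on $O\cap M$ for some open neighborhood $O$ of $D$. The map $g$ extends to $Y\setminus D$, so it is bounded on the compact set $Y\setminus O$.
\end{proof}

\subsection{Perverse Sheaves}

Say that a constructible complex has \textbf{depth} $\ge d$ if it lies in ${}^pD^{\ge d}$. This is a local condition, and a local system on a smooth variety of dimension $d$ satisfies it. Restriction to a subspace always means $*$-restriction. We use the following results.

\begin{enumerate}
\item[(P1)] If the fibers of $g$ are finite, then $Rg_*$ preserves depth $\ge d$. If $g$ is smooth and surjective of relative dimension $e$, then $Q$ has depth $\ge d$ if and only if $g^*Q$ has depth $\ge d+e$ \cite[\S4.2]{BBD}.
\item[(P2)] If $X$ is affine and $Q$ has depth $\ge d$, then $H^p_c(X,Q)=0$ for $p<d$ \cite[\S4.1]{BBD}.
\item[(P3)] Restriction to a Cartier divisor lowers depth by at most one \cite[\S4.1]{BBD}.
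\item[(P4)] If $P$ is a perverse sheaf of $\CC$-vector spaces on a torus $T$, then $H^p(T,P\otimes\xi)=0$ for $p\ne0$ and for a general rank-one local system $\xi$ \cite{GL,LMW}. Hence, for any constructible complex $Q$ and general $\xi$, we have $H^p(T,Q\otimes\xi)=H^0(T,{}^p\mathcal H^p(Q)\otimes\xi)$.
\item[(P5)] Let $\pi$ be the projection of a vector bundle and $i$ its zero section. If $Q$ is conic for the action of $\RR_{>0}$, then $i^!Q\simeq R\pi_!Q$ \cite[Proposition 3.7.5]{KS}.
\end{enumerate}

\section{Nonresonance Theorems}\label{sec:proofs}

Except in \S\ref{subsec:power}, the local system $\LL$ is complex of rank one.

\subsection{Main Tools}

The first lemma removes the resonant flats that are not balanced.

\begin{lem}\label{lem:twist}
There is a rank-one local system $\LL'$, with monodromy $m'$, such that
\begin{enumerate}
\item $\RF(\A,\LL')=\BF(\A,\LL)$;
\item for every $S\subseteq\A$, if $m'(S)=1$ then $m(S)=1$;
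\item $\dim H^p(M,\LL)\le\dim H^p(M,\LL')$ for all $p$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that some resonant flat is not balanced. Let $e_\F\in\QQ^\A/\QQ(1,\dots,1)$ be the class of the indicator vector of $\F$. If $\F_0$ is resonant but not balanced, then $-e_{\F_0}$ is not in the cone spanned by the $e_\F$ with $\F$ resonant. Apply Farkas' lemma to each such $\F_0$ and add the resulting functionals. This gives $\delta\colon\A\to\ZZ$ with $\delta(\A)=0$ that is nonnegative on all resonant flats and positive on the unbalanced ones. It vanishes on the balanced ones, because $\sum_\F\lambda(\F)\delta(\F)=\delta(\A)=0$ for every fractional partition $\lambda$.

Let $f=\prod_Hl_H^{\delta(H)}\colon M\to\CC^\times$. Identify $\xi\in\CC^\times$ with the local system on $\CC^\times$ of monodromy $\xi$, and put $\LL'=\LL\otimes f^*\xi$. Then $m'(S)=m(S)\xi^{\delta(S)}$, so (1) and (2) hold for all but finitely many $\xi$.

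The complex $C=Rf_*\LL$ has locally constant cohomology outside a finite set $\Sigma$. Let $\Delta=\{|z|\ge t\}$ with $t$ large, so that $\Delta$ misses $\Sigma$. By Lemma \ref{lem:support} applied to $f$, the map
\[
H^p(\CC^\times,\Delta;C)\longrightarrow H^p(\CC^\times,C)=H^p(M,\LL)
\]
is surjective. Choose a ray $\ell=\{\arg z=\theta\}$ that misses $\Sigma$. Then $H^*(\ell,\ell\cap\Delta;C\otimes\xi)=0$, so
\[
H^p(\CC^\times,\Delta;C\otimes\xi)\simeq H^p(\CC^\times,\Delta\cup\ell;C\otimes\xi).
\]
The right side depends only on the restriction of $C\otimes\xi$ to the slit disc $\CC^\times\setminus(\Delta\cup\ell)$. It is therefore independent of $\xi$. For all but finitely many $\xi$ we have $H^*(\Delta,C\otimes\xi)=0$, and then the left side is $H^p(M,\LL')$. This proves (3).
\end{proof}

The second lemma is a Lefschetz theorem whose only boundary condition concerns the totally resonant strata.

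\begin{lem}\label{lem:lefschetz}
Let $\PP^n\subseteq\PP^N$ be a linear embedding, and let $Q$ be a complex of depth $\ge N$ on $\PP^N$. Put $Q_0=Q|_{\PP^n}$. Suppose that $Q_0|_M\simeq\LL$, and that $i_\G^!Q_0=0$ for every totally resonant flat $\G$. Then $H^p(M,\LL)$ is a direct summand of $H^p(\PP^N,Q)$ for $p<n$.
\end{lem}

\begin{proof}
Restricting to one hyperplane at a time, (P2) and (P3) give $H^p(\PP^N,Q)\simeq H^p(\PP^n,Q_0)$ for $p<n$. Let $j$ and $i$ be the inclusions of $M$ and of its complement in $\PP^n$, and put $P=Rj_*\LL$. It suffices to split the triangle
\[
i_*i^!Q_0\longrightarrow Q_0\longrightarrow P\longrightarrow i_*i^!Q_0[1].
\]
By adjunction, its last arrow belongs to $\operatorname{Hom}(i_*i^*P,Q_0[1])$. The complex $i_*i^*P$ is an iterated extension of the complexes $i_{\G!}i_\G^*P$, and
\[
\operatorname{Hom}(i_{\G!}i_\G^*P,Q_0[1])=\operatorname{Hom}(i_\G^*P,i_\G^!Q_0[1]).
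\]
On the right, the target is zero if $\G$ is totally resonant, and otherwise the source is zero by Lemma \ref{lem:stalk}. So the last arrow vanishes.
\end{proof}

When $\A$ is essential, the map $(l_H)_H$ identifies $\CC^{n+1}$ with a subspace $V\subseteq\CC^\A$. For $G\subseteq\A$, let $\LL_G$ be the local system on $T_G=(\CC^\times)^G$ with monodromy $m(H)$ around the $H$-th coordinate hyperplane. Since $m(\A)=1$, the local system $\LL_\A$ descends to a local system $\LL_T$ on $T=T_\A/\CC^\times$. We have $M=\PP(V)\cap T$ and $\LL=\LL_T|_M$.

\subsection{Proof of Theorem \ref{main:count}}

Replace $\LL$ by the local system of Lemma \ref{lem:twist}. The sum defining $\rho$ then runs over all resonant flats contained in $S$.

Choose a basis of $K(\F)$ for each resonant flat $\F$. List all the chosen relations as $(\kappa_i)_{i\in I}$, and let $S_i$ be the flat for which $\kappa_i$ was chosen. For $G\subseteq\A$ put $I_G=\{i\in I\mid S_i\subseteq G\}$ and
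\[
V_G=\{x\in\CC^G\mid\kappa_i(x)=0\text{ for }i\in I_G\},\qquad
\Pi_G=\prod_{i\in I_G}\PP(\CC^{S_i}),\qquad
\Theta_G=\prod_{i\in I_G}\{\kappa_i=0\}\subseteq\Pi_G .
\]
Let $\gamma_G\colon T_G\to\CC^G\times\Pi_G$ be the map $x\mapsto(x,([x|_{S_i}])_i)$, and let $\mathrm{pr}$ be the projection to $\CC^G$. Define
\[
Q_G=R\,\mathrm{pr}_*\bigl((R\gamma_{G*}\LL_G)|_{\CC^G\times\Theta_G}\bigr).
\]
For $G=\emptyset$ this is the constant sheaf on a point. If $(x,y)$ lies in the closure of the image of $\gamma_G$, then $x|_{S_i}$ lies on the line $y_i$. Hence $Q_G$ is supported on $V_G$, and we regard it as a complex on $V_G$. On $V_G\cap T_G$ it is the restriction of $\LL_G$.

In the next lemma the $\kappa_i$ need not be linearly independent.

\begin{lem}\label{lem:Q}
\leavevmode
\begin{enumerate}
\item Let $x\in V_G$, let $G'=\{H\in G\mid x_H=0\}$, and let $\phi\colon V_G\to V_{G'}$ be the projection. Then $Q_G\simeq\phi^*Q_{G'}$ near $x$.
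\item If $G\ne\emptyset$, then $i_0^!Q_G=0$, where $i_0$ is the inclusion of the origin.
\item $Q_G$ has depth $\ge\dim V_G$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Work over $\CC^{G'}\times B$, where $B\subseteq T_{G\setminus G'}$ is a small ball around the image of $x$. There $\LL_G$ is the pullback of $\LL_{G'}$. For $i\in I_G\setminus I_{G'}$, the map to $\PP(\CC^{S_i})$ is holomorphic on all of $\CC^{G'}\times B$. So $R\gamma_{G*}\LL_G$ is obtained by pulling $R\gamma_{G'*}\LL_{G'}$ back to $\CC^{G'}\times B\times\Pi_{G'}$ and pushing it forward along the graph of these maps, which is a closed embedding. On this graph, the factors of $\Theta_G$ indexed by $I_G\setminus I_{G'}$ impose the equations $\kappa_i=0$ on $\CC^{G'}\times B$. The claim follows by proper base change.

(2) The complex $P=R\gamma_{G*}\LL_G$ is conic on the vector bundle $\pi\colon\CC^G\times\Pi_G\to\Pi_G$. Its $!$-restriction to the zero section vanishes, because the image of $\gamma_G$ misses that section. By (P5), $R\pi_!P=0$. The complex $Q_G$ is also conic, so (P5) and base change give
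\[
i_0^!Q_G\simeq R\Gamma_c(\CC^G\times\Theta_G,P)\simeq R\Gamma_c(\Theta_G,R\pi_!P)=0.
\]

(3) We use induction on $|G|$, the case $G=\emptyset$ being clear. If $x\ne0$ in (1), then $Q_{G'}$ has depth $\ge\dim V_{G'}$. By (P3), its restriction to the linear subspace $\phi(V_G)$ has depth $\ge\dim\phi(V_G)$. By (P1), $\phi^*Q_{G'}$ has depth $\ge\dim V_G$. This proves the claim on $V_G\setminus\{0\}$. By (2), $Q_G$ is the derived direct image of its restriction to $V_G\setminus\{0\}$, and (P1) applies again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:count}]
Repeat the construction of $Q_\A$ with $\PP(\CC^\A)$, $T$ and $\LL_T$ in place of $\CC^\A$, $T_\A$ and $\LL_\A$. We obtain a complex $Q$ on $\PP(V_\A)\supseteq\PP(V)=\PP^n$ whose pullback to $V_\A\setminus\{0\}$ is $Q_\A$. It has depth $\ge\dim\PP(V_\A)$, and $Q|_M\simeq\LL$.

Let $\G$ be totally resonant. Then $K(\G)$ is spanned by the $\kappa_i$ with $i\in I_\G$, so the projection $V\to V_\G$ is surjective, hence smooth. The cone over the stratum of $\G$ is open in the fiber over $0$. Parts (1) and (2) of Lemma \ref{lem:Q} therefore give $i_\G^!(Q|_{\PP^n})=0$. By Lemma \ref{lem:lefschetz} and proper base change,
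\[
0\neq H^p(\PP(V_\A),Q)=H^p(\Theta_\A,Rh_*\LL_T),
\]
where $h\colon T\to\Pi_\A$ is the natural map.

For $J\subseteq I$, let $U_J\subseteq\Pi_\A$ be the open set where $\kappa_i\ne0$ on the $i$-th factor for all $i\in J$. The constant sheaf on $\Theta_\A$ has a Mayer--Vietoris resolution by the extensions by zero of the sheaves $\CC_{U_J}$, placed in degree $-|J|$. So for some $J$,
\[
0\ne H_c^{p+|J|}(U_J,Rh_*\LL_T)=H_c^{p+|J|}(X_J,Rh_{J*}\LL_T).
\]
Here $h_J$ is the map $T\to\prod_{i\in J}\PP(\CC^{S_i})$, and $X_J$ is the affine space $\prod_{i\in J}\{\kappa_i\ne0\}$, over which $U_J$ is proper.

Let $\A_1,\dots,\A_k$ be the connected components of the hypergraph with vertex set $\A$ and edges $S_i$, $i\in J$. They are irreducible subsets. The map $h_J$ is the projection
\[
T\longrightarrow T'=\prod_jT_{\A_j}/\CC^\times
\]
followed by an injective morphism. This projection is a fiber bundle with fiber $(\CC^\times)^k/\CC^\times$, on which $\LL_T$ has monodromies $m(\A_j)$. Since the direct image is nonzero, all $m(\A_j)$ equal $1$. The direct image on $T'$ has locally constant cohomology in nonnegative degrees, so it has depth $\ge\dim T'$. Now (P1) and (P2) give
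\[
p+|J|\ge\dim T'=\sum_j(|\A_j|-1).
\]
Each $S_i$ with $i\in J$ lies in some $\A_j$, so $|J|\le\sum_j(|\A_j|-\rho(\A_j))$. The theorem follows.
\end{proof}

\begin{rmk}
The proof only needs $K(\F)$ to be spanned by the $\kappa_i$ with $S_i\subseteq\F$. So in the definition of $\rho$ and on the left side of \eqref{eq:sparse}, one may replace $\nu(\F)$ by $\nu(\F)-\sum_t\nu(\G_t)$, for any pairwise disjoint balanced flats $\G_t\subsetneq\F$.
\end{rmk}

\subsection{Proof of Theorem \ref{main:exact}}

Call a partition $\A=\A_1\sqcup\dots\sqcup\A_k$ \textbf{admissible} if each $\A_j$ is irreducible and $m(\A_j)=1$. Its \textbf{cost} is $\sum_j(r(\A_j)-1)$.

\begin{prop}\label{prop:converse}
Suppose that an admissible partition exists, and let $q$ be the least cost. Then $q$ is attained by a partition into flats, and $H^q(M,\LL)\ne0$.
\end{prop}

\begin{proof}
Take an admissible partition of cost $q$ with as few parts as possible. If $\A_j$ is not a flat, then some member of another part $\A_i$ does not raise its rank. Then $\A_i\cup\A_j$ is irreducible of rank at most $r(\A_i)+r(\A_j)-1$, and merging the two parts contradicts our choice. So the parts are flats.

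Let $M_j\subseteq\PP^{r(\A_j)-1}$ be the complement of the essential arrangement defined by $\A_j$. We claim that the product of the projections $g\colon M\to B=\prod_jM_j$ is dominant. This is a case of Lov\'asz's theorem on generic hyperplane sections \cite{Lov}; we include a proof.

Let $U_j$ be the span of the $l_H$ with $H\in\A_j$. For $x\in\CC^{n+1}$ above a point of $M$, the image of the codifferential of $g$ is $\sum_j(U_j\cap x^\perp)$. We must show that this sum is direct for general $x$. If it is not, take a minimal set $J$ of indices for which it is not direct. Near a general $x$ there are holomorphic functions $u_j(x)\in U_j\cap x^\perp$, $j\in J$, all nonzero, with $\sum_Ju_j=0$.

Suppose that $y\in\CC^{n+1}$ annihilates $U_j\cap x^\perp$ for all $j\in J$. Then $y=t_jx$ on $U_j$ for some scalars $t_j$. Differentiating $\sum_Ju_j=0$ and $\langle u_j,x\rangle=0$ in any direction $v$ gives
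\[
0=\sum_J\langle\partial_vu_j,y\rangle=\sum_Jt_j\langle\partial_vu_j,x\rangle=-\sum_Jt_j\langle u_j,v\rangle .
\]
So $\sum_Jt_ju_j=0$, and the $t_j$ are all equal by the minimality of $J$. It follows that $\sum_J(U_j\cap x^\perp)=(\sum_JU_j)\cap x^\perp$. As the sum on the left is not direct,
\[
r\Bigl(\bigcup_J\A_j\Bigr)-1<\sum_J\bigl(r(\A_j)-1\bigr).
\]
The components of $\bigcup_J\A_j$ are unions of parts. Using them in place of the $\A_j$ with $j\in J$ gives an admissible partition of smaller cost. This contradiction proves the claim.

The variety $B$ is smooth of dimension $q$ and closed in the torus $T'=\prod_jT_{\A_j}/\CC^\times$. Also $\LL=g^*\xi_0$ for a rank-one local system $\xi_0$ on $T'$. Since $g$ is dominant, the natural map $\CC_B[q]\to{}^p\mathcal H^q(Rg_*\CC)$ is nonzero on a dense open subset of $B$. Its source is a simple perverse sheaf, so it is injective. By (P4), for general $\xi$ we obtain
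\[
\dim H^q(M,g^*\xi)\ge\dim H^q(B,\xi)=\prod_j|\chi(M_j)|>0 .
\]
By upper semicontinuity, $H^q(M,g^*\xi_0)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:exact}]
Condition \eqref{eq:sparse} says that $r(S)\le\rho(S)$ for irreducible $S$ with $m(S)=1$. If $H^p(M,\LL)\ne0$ with $p<n$, then Theorem \ref{main:count} gives an admissible partition of cost at most $p$. Hence the least cost satisfies $q\le p$. By Proposition \ref{prop:converse}, it is attained by a partition into flats. These have rank at most $q+1\le n$, so they are resonant.

Conversely, a partition into resonant flats is admissible. If its cost is less than $n$, then $q<n$, and $H^q(M,\LL)\ne0$ by Proposition \ref{prop:converse}.
\end{proof}

\subsection{Proof of Theorem \ref{main:partition} and its Application to Line Arrangements}

\begin{proof}[Proof of Theorem \ref{main:partition}]
By Lemma \ref{lem:twist}, we may assume that each resonant flat lies in a single part. Let $V_j$ be the image of $V$ in $\CC^{\A_j}$, and put $\widetilde V=\bigoplus_jV_j\supseteq V$ and $\widetilde M=\PP(\widetilde V)\cap T$. Let $Q$ be the derived direct image of $\LL_T|_{\widetilde M}$ on $\PP(\widetilde V)$. It has depth $\ge\dim\PP(\widetilde V)$ by (P1).

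If $\G$ is totally resonant, then $K(\G)$ is spanned by relations that each involve a single part. So $V$ and $\widetilde V$ have the same image in $\CC^\G$. Thus $\PP(V)$ is transversal to the stratum of $\G$ in $\PP(\widetilde V)$, and $Q|_{\PP^n}\simeq Rj_*\LL$ near that stratum. In particular $i_\G^!(Q|_{\PP^n})=0$. By Lemma \ref{lem:lefschetz}, $H^p(M,\LL)$ is a direct summand of $H^p(\widetilde M,\LL_T)$ for $p<n$.

Since $\widetilde M\times\CC^\times\simeq\prod_j(V_j\cap T_{\A_j})$, the latter group is a direct summand of the degree $p$ part of
\[
\bigotimes_jH^*(V_j\cap T_{\A_j},\LL_{\A_j}).
\]
The $j$-th factor vanishes if $m(\A_j)\ne1$. It vanishes in degree $0$ if $m(H)\ne1$ for some $H\in\A_j$.
\end{proof}

For essential line arrangements, the case $k=k'=2$ contains \cite[Theorem 1.6]{Xie}. It also contains \cite[Theorem 1.5]{Xie}. Indeed, if some line lies in only one resonant flat $\F$, then every fractional partition has $\lambda(\F)=1$. So no other balanced flat meets $\F$, and we may use the partition $\F\sqcup(\A\setminus\F)$.

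\subsection{Proof of Theorem \ref{main:power}}\label{subsec:power}

Here $\LL$ has any finite rank over any field. Since \eqref{eq:power} is an open condition, we may assume that $a$ is rational. Put $t_\F=a(\F)_+$, and let $N$ be a large multiple of the denominators of $a$. Let $\mathcal S$ be the space of forms of degree $N-1$ on $\PP^n$ with multiplicity at least $Nt_\F$ along $Z(\F)$ for every resonant $\F$.

\begin{lem}\label{lem:base}
The common zero set $B$ of $\mathcal S$ in $M$ has dimension less than $w$.
\end{lem}

\begin{proof}
Sums below run over resonant flats. Put $\tau=\sum_{s(\F)=1}t_\F$. By \eqref{eq:power} we have $\tau<1$ and
\begin{equation}\label{eq:room}
\sum_{s(\F)\ge2}\binom w{s(\F)}t_\F^{s(\F)}<1-w\tau\le(1-\tau)^w .
\end{equation}
Let $W\subseteq M$ be an irreducible subvariety of dimension at least $w$. Choose $w+1$ linear forms that are algebraically independent on the cone over $W$, and let $U$ be their span. With $e=N(1-\tau)-1$, we have
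\[
\dim\operatorname{Sym}^eU=(1-\tau)^w\frac{N^w}{w!}+O(N^{w-1}).
\]

Let $\F$ be resonant with $s=s(\F)\ge2$. The cone over $Z(\F)$ has dimension $w+1-s$, so $U$ has a basis whose first $s$ members vanish on $Z(\F)$. An element of $\operatorname{Sym}^eU$ has multiplicity at least $Nt_\F$ along $Z(\F)$ if it contains no monomial of degree less than $Nt_\F$ in these $s$ members. The number of linear conditions that this imposes is at most
\[
\binom{Nt_\F+s-1}{s}\binom{N+w-s}{w-s}=\binom ws t_\F^s\,\frac{N^w}{w!}+O(N^{w-1}).
\]
These estimates do not depend on $W$. By \eqref{eq:room}, for large $N$ some nonzero element of $\operatorname{Sym}^eU$ satisfies all the conditions. It does not vanish identically on $W$, by the choice of $U$.

For each resonant $\F$ with $s(\F)=1$, multiply this element by $l_H^{Nt_\F}$ for one $H\in\F$. The product lies in $\mathcal S$ and does not vanish identically on $W$. So $W\not\subseteq B$.
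\end{proof}

\begin{proof}[Proof of Theorem \ref{main:power}]
Let $(P_i)$ be a basis of $\mathcal S$, and let $x_0,\dots,x_n$ be coordinates on $\PP^n$. The functions
\[
x_jP_i\prod_{H\in\A}l_H^{-Na(H)}
\]
have degree zero and define a morphism $g\colon M\to\CC^k$. Their order along a resonant divisor $E(\F)$ is at least $Nt_\F-Na(\F)\ge0$. The restriction $g'$ of $g$ to $M\setminus B$ is injective.

Let $\omega\in H^p(M,\LL)$ with $p<n$. By Lemma \ref{lem:support}, its image in
\[
H^p(M\setminus B,\LL)=H^p(\CC^k,Rg'_*\LL)
\]
vanishes outside a closed ball. So this image comes from $H^p_c(\CC^k,Rg'_*\LL)$, which is zero by (P1) and (P2). Hence $\omega$ comes from the local cohomology $H^p_B(M,\LL)$. Since $M$ is smooth, this group vanishes for $p<2\operatorname{codim}B$. By Lemma \ref{lem:base}, $2\operatorname{codim}B\ge2(n-\lfloor n/2\rfloor)\ge n$. Thus $\omega=0$.
\end{proof}

For complex rank-one local systems, Lemma \ref{lem:twist} shows that the sum in \eqref{eq:power} may be restricted to the balanced flats.

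\subsection{Sharpness}

\begin{prop}\label{prop:sharp}
Let $n\ge2$ and $\varepsilon>0$. There is a resonant pair $(\A,\LL)$, with $\A$ essential in $\PP^n$ and $\LL$ complex of rank one, such that
\[
\sum_{\F\in\RF(\A,\LL)}\bigl(|\F|/|\A|\bigr)^{s(\F)+\varepsilon}<\varepsilon .
\]
If $n=2$ or $n$ is odd, there are arbitrarily large such pairs whose resonant flats are $O(|\A|^w)$ points of multiplicity $n+1$.
\end{prop}

\begin{proof}
For $n=2$, take the Fermat arrangement $(x^k-y^k)(y^k-z^k)(z^k-x^k)=0$ with $k\ge2$. The pencil spanned by the three factors maps $M$ onto $\PP^1$ minus three points. Let $\LL$ be the pullback of a general rank-one local system. Pullback is injective on $H^1$, so $H^1(M,\LL)\ne0$. The resonant flats are the $k^2$ triple points at the base points of the pencil, and the sum equals $k^{-\varepsilon}$.

For $n\ge3$, put $c=n-w$, so that $0<2c<n$. Fix a linear subspace $W\subseteq\PP^n$ of codimension $c$ and an integer $k>2n$. Choose general linear forms $l_1,\dots,l_k$, and general linear forms $u_1,\dots,u_k$ vanishing on $W$. Let $\A$ consist of the $k$ pairs of hyperplanes $l_i=0$ and $l_i+u_i=0$. Put
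\[
g=(1+u_i/l_i)_i\colon M\longrightarrow(\CC^\times)^k,
\]
and let $\LL=g^*\xi$ for a general rank-one local system $\xi$.

For distinct points $x,y\in\PP^n$ with $x\notin W$, the equation $u(x)l(y)=u(y)l(x)$ is a nontrivial condition on $(l,u)$. The pairs $(x,y)$ form a variety of dimension $2n<k$, so none of them satisfies this equation for all the general $(l_i,u_i)$. Hence $g$ is injective on $M\setminus W$, and $H^{2c-1}(M\setminus W,\LL)=0$ by (P1) and (P4). Since $g$ is constant on $W\cap M$, the local system $\LL$ is trivial there. The Gysin sequence
\[
H^{2c-1}(M\setminus W,\LL)\longrightarrow H^0(W\cap M,\LL)\longrightarrow H^{2c}(M,\LL)
\]
shows that $H^{2c}(M,\LL)\ne0$. So the pair is resonant.

As $\xi$ is general, a set $S$ with $m(S)=1$ is a union of pairs. A union of $j$ pairs is independent, hence reducible, if $1\le j\le c$. It has rank $\min\{j+c,n+1\}$ if $j>c$. So a resonant flat $\F$ consists of $j$ pairs with $c<j\le w$, and $s(\F)=j$. The sum is therefore at most
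\[
\sum_{j=c+1}^w\binom kj\Bigl(\frac jk\Bigr)^{j+\varepsilon}=O(k^{-\varepsilon}).
\]
For odd $n$ we have $c+1=w$. Then there are at most $\binom kw$ resonant flats, and they are points of multiplicity $2w=n+1$. In all cases it remains to take $k$ large.
\end{proof}

\begin{rmk}\label{rmk:braid}
For the Fermat arrangements above and constant $a$, the left side of \eqref{eq:power} equals $1$. So the strict inequality in Theorem \ref{main:power} is needed.

For $k=2$ there are six lines and four resonant triple points, all balanced. Here \eqref{eq:sparse} fails only for $S=\A$, where its two sides are $4$ and $3$. The pair is resonant, but any two of the triple points share a line, so $\A$ has no partition into resonant flats. Thus Theorem \ref{main:exact} fails with a surplus of a single relation.
\end{rmk}

\end{document}
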